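\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Minimal genus in elliptic surfaces]{A short proof of Hamilton's minimal genus theorem for elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hamilton's theorem that in the elliptic surface $E(n)$, $n\geq 2$, a non-zero class orthogonal to the canonical class and of square $2c-2\geq -2$ has minimal genus $c$. The surfaces are built from Lefschetz thimbles and from tori in the neck of a fibre sum. Division with remainder replaces the classification of the isometries induced by diffeomorphisms and the transitivity theorem for unimodular lattices.
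\end{abstract}

\maketitle

\section{Introduction}

Every second homology class of a closed oriented smooth 4-manifold is carried by a connected embedded surface, but, as Kervaire and Milnor showed \cite{KM}, not always by a sphere. The minimal genus problem asks for the least genus that occurs; see the surveys \cite{DL1, La}. The adjunction inequality of gauge theory gives a lower bound, and to show that the bound is sharp one has to construct surfaces. For classes of non-negative square in the $K3$ surface this is done in \cite{La}. Hamilton \cite{H} proved the following extension to the elliptic surfaces $E(n)$.

\begin{thm}[Hamilton]\label{thm main}
Let $X=E(n)$ with $n\geq 2$ and let $K$ be its canonical class. If $A\in H_2(X;\Z)$ is non-zero and satisfies $K\cdot A=0$ and $A^2=2c-2$ with $c\geq 0$, then $A$ is represented by an embedded connected oriented surface of genus $c$, and by none of smaller genus.
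\end{thm}

For $n=2$ we have $K=0$, so the theorem covers all non-zero classes of square at least $-2$ in the $K3$ surface.

Hamilton first moves $A$ to a normal form. For this he uses the determination of the isometries of $H_2(X;\Z)$ induced by diffeomorphisms \cite{FM2, Lo}, which rests on Ebeling's theory of vanishing lattices \cite{Eb}, together with Wall's transitivity theorem \cite{W} and a computation of spinor norms. He then represents the normal form by means of embedded nuclei, a lemma of Kronheimer and Mrowka on multiples of a class, and the circle sum of Li and Li \cite{LL}.

We keep this two-step plan but need none of these tools. The fibre sum $X=E(1)\#_F E(n-1)$ has a neck $T^3\times[-1,1]$. Modulo the fibre class, $K^\perp$ is spanned by $(-2)$-spheres that cross the neck in a cylinder. Reflections in these spheres, and in their images under twists of the neck, perform the Euclidean algorithm on the intersection numbers of $A$ with the coordinate tori of $T^3$. This turns $A$ into a multiple of one sphere plus a class in $H_2(T^3)$, and for such a class the required surface can be written down. The $K3$ surface needs no separate argument. Apart from the standard Lefschetz fibration on $E(n)$, we quote only the Dehn twist in a $(-2)$-sphere and, for the lower bound, the adjunction inequality. The further results of \cite{H} on nuclei and multiple fibres are not discussed.

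Several of the ingredients are familiar. Spanning the homology by spheres made of thimbles, and reflecting in them, is the starting point of Friedman--Morgan \cite{FM2} and L\"onne \cite{Lo}. L\"onne also changes the class of a sphere by winding a cylinder in it, as we do in Lemma \ref{lem twist}. The products of two reflections in \eqref{eqn shift} are Eichler transformations, and their use to clear coefficients goes back to Eichler \cite{Ei}; for recent uses of such products on elliptic surfaces see \cite{DL2, FL}. The contribution of this note is the observation that the spheres crossing a single neck suffice, and that for them the lattice theory reduces to the direct argument of Proposition \ref{prop normal}.

\subsection*{Notations} Homology has integer coefficients. Surfaces are smooth and oriented, and a surface and its class share a symbol. We identify $K$ with its Poincar\'e dual and write $B^\perp$ for the subgroup of classes orthogonal to $B$. To \emph{smooth} a transverse double point is to replace the two crossing discs by an annulus, compatibly with the orientations. This preserves the homology class and lowers the Euler characteristic by $2$.

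\section{Spheres and tori in the fibre sum}

We recall the standard description of $X=E(n)$; see \cite[Sections 3.1, 7.3, 8.2]{GS}. It is simply-connected, has $b_2^+=2n-1$, and carries a Lefschetz fibration over $S^2$ with $12n$ singular fibres and a section $\sigma$ of square $-n$. If $F$ is the torus fibre over a regular value $\ast$, then $K=(n-2)F$. There are arcs from $\ast$ to the critical values, disjoint except at $\ast$, whose vanishing cycles are alternately the two coordinate circles of $F$. The product of the first twelve monodromies is trivial.

Draw a circle through $\ast$, the \emph{equator}, that separates the first twelve arcs from the others. Since $n\geq 2$, both vanishing cycles occur on both sides. The fibration is trivial over a thin annulus around the equator. We call the preimage of this annulus the \emph{neck} and write it as
\begin{equation*}
U=T^3\times[-1,1],\qquad T^3=\R^3/\Z^3.
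\end{equation*}
Here $z_1,z_2$ are the coordinates of the fibre, $(z_3,t)$ are those of the annulus, and $\ast$ is the point $z_3=t=0$. Let $\ell_1,\ell_2,\ell_3$ be the coordinate circles of $T^3$. The vanishing cycles are $\ell_1$ and $\ell_2$, and after a fibrewise translation we have $\sigma\cap U=\ell_3\times[-1,1]$.

Let $R_i$ be the torus $\{z_i=0,\ t=0\}$, so that $R_3=F$. Orient the tori and cylinders so that $\ell_i\times[-1,1]$ has intersection number $\delta_{ij}$ with $R_j$. We denote by $N\subset H_2(X)$ the image of $H_2(T^3)$, which is the span of $R_1,R_2,R_3$. The intersection form vanishes on $N$.

Take two critical values on opposite sides of the equator with the same vanishing cycle $\ell_i$. We may arrange that the union of their arcs crosses the annulus along $z_3=0$, and that the two thimbles over it form an embedded sphere meeting $U$ in $\ell_i\times[-1,1]$. This \emph{matching sphere} has square $-2$, each thimble contributing $-1$. We fix one for every such pair of critical values.

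\begin{defn}
The \emph{basic spheres} are the matching spheres and, if $n=2$, the section $\sigma$. A basic sphere has \emph{type} $i$ if it meets $U$ in $\ell_i\times[-1,1]$, and we orient it like this cylinder. The set of types is $I=\{1,2\}$ for $n\geq 3$ and $I=\{1,2,3\}$ for $n=2$.
\end{defn}

Thus a basic sphere $S$ of type $i$ satisfies
\begin{equation*}
S^2=-2,\qquad S\cdot K=0,\qquad S\cdot R_j=\delta_{ij}.
\end{equation*}

\begin{lem}\label{lem span}
The group $H_2(X)$ is spanned by $\sigma$, $F$ and the matching spheres. The subgroup $K^\perp$ is spanned by $F$ and the basic spheres.
\end{lem}
\begin{proof}
Let $Y$ be the complement of the fibre over a point of the equator other than $\ast$. The map $H_2(X)\to H_2(X,Y)\cong\Z$ is intersection with the fibre, so the image of $H_2(Y)$ in $H_2(X)$ is $F^\perp$. As a Lefschetz fibration over a disc, $Y$ is homotopy equivalent to $F$ with the thimbles attached as 2-cells. A linear combination of thimbles has zero boundary in $H_1(F)$ exactly when, for $i=1$ and for $i=2$, the coefficients of the thimbles with boundary $\ell_i$ add up to zero. Such combinations are spanned by differences of two thimbles with the same boundary. We may take the two from opposite sides of the equator, because both boundaries occur on both sides. Hence $F$ and the matching spheres span $F^\perp$.

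Finally, $H_2(X)=F^\perp\oplus\Z\sigma$, and $K^\perp$ is $F^\perp$ for $n\geq3$ and $H_2(X)$ for $n=2$.
\end{proof}

The neck provides further spheres and tori.

\begin{lem}\label{lem twist}
If $S$ is a basic sphere and $P\in N$ satisfies $P\cdot S=0$, then $S+P$ is represented by an embedded sphere of square $-2$.
\end{lem}
\begin{proof}
Let $S$ have type $i$, so that $P$ is a linear combination of the two tori $R_j$ with $j\neq i$. Choose a smooth function $\rho$ on $[-1,1]$ equal to $0$ near $-1$ and to $1$ near $1$. For $u\in\Z^3$ the map $(z,t)\mapsto(z+\rho(t)u,t)$ extends by the identity to a diffeomorphism of $X$. It adds to the class of $S$ the class of the torus swept out by $\ell_i$ along the loop $u$. This class is linear in $u$, and for the $k$-th unit vector, $k\neq i$, it is $\pm R_j$ with $\{i,j,k\}=\{1,2,3\}$. So a suitable $u$ takes $S$ to a sphere in the class $S+P$.
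\end{proof}

\begin{lem}\label{lem torus}
Every non-zero class $P\in N$ is represented by a union of disjoint parallel linear tori in any given level $T^3\times\{t\}$. It is also represented by a single embedded torus.
\end{lem}
\begin{proof}
The class comes from $m\geq 1$ times a primitive class in $H_2(T^3)$. After a linear change of coordinates on $T^3$, the primitive class is that of $\{z_3=0\}$, oriented by $z_1,z_2$. For the first claim take $m$ parallel copies of this torus. For the second take the embedding
\begin{equation*}
\R^2/\Z^2\longrightarrow T^3\times[-1,1],\qquad (x,y)\longmapsto\bigl(x,\ my,\ \tfrac14\cos 2\pi y,\ \tfrac14\sin 2\pi y\bigr).\qedhere
\end{equation*}
\end{proof}

\section{Action of the reflections}

A class $x$ of square $-2$ defines the reflection $s_x(B)=B+(B\cdot x)x$. If $x$ is represented by an embedded sphere, then $s_x$ is induced by an orientation preserving diffeomorphism of $X$, the Dehn twist in that sphere \cite[Chapter III, Proposition 2.4]{FM1}.

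\begin{defn}
Let $G$ be the group generated by the reflections in the classes $S+mR_j$, where $S$ is a basic sphere, $j\in I$ is different from the type of $S$, and $m\in\Z$.
\end{defn}

By Lemma \ref{lem twist}, every element of $G$ is induced by a diffeomorphism. The classes $S+mR_j$ lie in $K^\perp$, so $G$ preserves $K^\perp$. For $S$, $j$, $m$ as in the definition and any class $B$ we have
\begin{align}
s_{S+mR_j}(B)&\equiv B+(B\cdot S+m\,B\cdot R_j)\,S \pmod N,\label{eqn reflect}\\
s_{S+mR_j}s_S(B)&\equiv B+m\,(B\cdot R_j)\,S \pmod N.\label{eqn shift}
\end{align}
The second formula follows from the first because $s_S$ negates $B\cdot S$ and preserves $B\cdot R_j$. Note that the numbers $B\cdot R_k$ depend only on $B$ modulo $N$. If $S$ has type $i$, then both operations leave $B\cdot R_k$ unchanged for $k\neq i$.

\begin{prop}\label{prop normal}
Fix a basic sphere $S_1$ of type $1$. The $G$-orbit of any $A\in K^\perp$ contains a class $dS_1+P$ with $d\in\Z$ and $P\in N$.
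\end{prop}
\begin{proof}
We first find an integer $d$ and a class $B$ in the orbit such that
\begin{equation}\label{eqn goal}
B\cdot R_i=d\ \text{ for all } i\in I,\qquad B\cdot S\in d\Z\ \text{ for all basic spheres } S.
\end{equation}
Consider all the numbers $B\cdot R_i$ with $B$ in the orbit and $i\in I$. If they are all zero, then \eqref{eqn reflect} shows that $A\cdot S=0$ for every basic sphere $S$, and we take $B=A$ and $d=0$. Otherwise let $d$ be a non-zero one of least absolute value.

Suppose that $B$ is in the orbit, $B\cdot R_j=d$ with $j\in I$, and $S$ is a basic sphere of type $i\neq j$. The reflection \eqref{eqn reflect} replaces $B\cdot R_i$ by $B\cdot R_i+B\cdot S+md$, where $m$ is arbitrary. By the minimality of $|d|$ and division with remainder,
\begin{equation}\label{eqn divide}
B\cdot R_i+B\cdot S\in d\Z.
\end{equation}
Hence a suitable $m$ changes $B\cdot R_i$ to $d$. Doing this for each $i\in I\setminus\{j\}$, we obtain a class $B$ with $B\cdot R_i=d$ for all $i\in I$. For this $B$ every index in $I$ can serve as $j$, so \eqref{eqn divide} holds for basic spheres of every type. This proves \eqref{eqn goal}.

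Now put $B'=B-(B\cdot\sigma)F$. Then $B'\cdot\sigma=0$, and $B'\cdot S=B\cdot S\in d\Z$ for every matching sphere $S$. Moreover $B'\cdot F=B\cdot R_3$ is $d$ if $n=2$ and $0$ if $n\geq 3$. By Lemma \ref{lem span} and the unimodularity of the intersection form, $B'=dv$ for some $v\in H_2(X)$. If $d=0$, then $B\in N$ and we are done. Otherwise $v\in K^\perp$, and Lemma \ref{lem span} gives
\begin{equation*}
B\equiv d\sum_{S\text{ basic}} a_S\,S\pmod N,\qquad a_S\in\Z.
\end{equation*}
Since $B\cdot R_2=d$, formula \eqref{eqn shift} with $j=2$ lets us change the coefficients $a_S$ of the spheres of type $1$ at will. We make the coefficient of $S_1$ equal to $1$ and those of the other spheres of type $1$ equal to $0$. The resulting class has intersection number $d$ with $R_1$. So \eqref{eqn shift} with $j=1$ removes all spheres of the other types, leaving $dS_1$ modulo $N$.
\end{proof}

\section{Minimal genus problem for $E(n)$}

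The lower bound comes from Seiberg--Witten theory \cite{KrMr}, \cite[Section 2.4]{GS}. As $X$ is a K\"ahler surface with $b_2^+>1$, the class $K$ is a basic class, and we have:

\begin{thm}[Adjunction inequality]\label{thm adjunction}
If a connected embedded surface of genus $g$ in $X$ represents a non-zero class $A$ with $A^2\geq 0$, then $2g-2\geq A^2+|K\cdot A|$.
\end{thm}

We can now prove Theorem \ref{thm main}.

\begin{proof}
There is no surface of genus less than $c$ in the class $A$: this is trivial for $c=0$ and is Theorem \ref{thm adjunction} for $c\geq1$.

To construct a surface of genus $c$ we may replace $A$ by any class in its $G$-orbit, and also by $-A$. By Proposition \ref{prop normal} we can therefore assume that $A=dS+P$, where $S$ is a basic sphere of type $1$, $d\geq 0$ and $P\in N$. Put $q=P\cdot S-d$. Then $A^2=2dq$, that is,
\begin{equation*}
c=dq+1.
\end{equation*}

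If $c=0$, then $d=1$ and $P\cdot S=0$, and Lemma \ref{lem twist} gives a sphere.

If $c=1$, then $d=0$ or $q=0$. In the first case $A=P$, and in the second $s_S(A)=qS+P=P$. Lemma \ref{lem torus} gives a torus.

If $c\geq 2$, then $d$ and $q$ are positive. Smoothing the single intersection point of $S$ and $R_1$ gives a torus $T$ of square $0$, which agrees with $S$ near the level $t=\frac12$. We have
\begin{equation*}
A=dT+Q,\qquad Q=P-dR_1\in N,\qquad Q\cdot S=q.
\end{equation*}
Represent $Q$ by $m$ disjoint parallel linear tori in the level $t=\frac12$. Since they are linear and $q>0$, each of them meets the circle $\ell_1$, and hence $T$, transversely in exactly $q/m\geq 1$ points. The normal bundle of $T$ is trivial, so we can take $d$ disjoint push-offs of $T$, close enough that each meets the linear tori in the same way. The union of these $d+m$ tori is connected, represents $A$ and has $dq$ double points. Smoothing them gives a connected embedded surface of Euler characteristic $-2dq$, and thus of genus $dq+1=c$.
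\end{proof}

\end{document}
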